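\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sE}{{\sf E}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pd}{\partial}
\newcommand{\pc}{\partial_t^\circ}
\newcommand{\bG}{{\bar\Gamma}}
\newcommand{\bt}{{\bar\theta}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
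\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Two-Phase Flows with Phase Transitions]
{Global Weak Solutions and Weak-Strong Uniqueness for Incompressible Two-Phase Flows with Phase Transitions:\\ The Case of Equal Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermodynamically consistent sharp interface model for incompressible two-phase flows with phase transitions and equal densities is studied for large data, in two and three dimensions. Under growth conditions on the constitutive laws, all data of finite energy and entropy are shown to admit global weak solutions. These conserve the total energy, satisfy the local entropy inequality, and obey a rule which limits nucleation. Such a solution coincides with the classical solution as long as the latter exists, provided the nucleation threshold is zero or small. The proof combines a relative entropy inequality with maximal $L_p$-regularity of the dual problem. For positive threshold the solutions constructed have a $C^1$-interface at almost every time, lose no surface area, and approach the set of equilibria.
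\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a bounded domain with smooth boundary, filled by two phases $\Omega_1(t)$, $\Omega_2(t)$ of an incompressible fluid of density one. We write $\Gamma(t)$ for the interface, $\nu$ for its normal pointing into $\Omega_2(t)$, $V_\Gamma$ for its normal velocity, $H_\Gamma=-\dv_\Gamma\nu$, and $\jump{v}=v_2-v_1$. The velocity $u$, the pressure $\pi$ and the absolute temperature $\theta$ are governed by
\begin{equation}\label{P}
\left\{\begin{aligned}
\pd_tu+u\cdot\nabla u-\dv S+\nabla\pi=0,\quad \dv u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\kappa(\theta)(\pd_t\theta+u\cdot\nabla\theta)-\dv(d(\theta)\nabla\theta)-S:Du&=0&&\text{in }\Omega\setminus\Gamma(t),\\
u=0,\quad\pd_\nu\theta&=0&&\text{on }\pd\Omega,\\
\jump u=0,\quad\jump\theta=0,\quad \jump{S-\pi I}\nu+\sigma H_\Gamma\nu&=0&&\text{on }\Gamma(t),\\
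\jump{\psi(\theta)}+\sigma H_\Gamma&=0&&\text{on }\Gamma(t),\\
l(\theta)(V_\Gamma-u\cdot\nu)-\jump{d(\theta)\pd_\nu\theta}&=0&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with prescribed initial values. Here $Du$ is the symmetric part of $\nabla u$, $S=2\mu(\theta)Du$, and $\sigma>0$ is constant. The viscosity $\mu$, the conductivity $d$ and the free energy $\psi$ depend on the phase. The free energies determine
\begin{itemize}
\item the entropies $\eta_i=-\psi_i'$ and the internal energies $\epsilon_i=\psi_i+\theta\eta_i$,
\item the heat capacities $\kappa_i=\epsilon_i'$ and the latent heat $l=\theta\jump{\psi'}$.
\end{itemize}

The model goes back to Anderson et al.\ \cite{And}. Pr\"uss, Shibata, Shimizu and Simonett \cite{PSSS} proved that it is locally well-posed. They also showed that a solution is global and approaches the equilibria, provided that its strong norms stay bounded, $\theta$ and $|l(\theta)|$ stay away from zero, and the interface satisfies a uniform ball condition. Stability of equilibria was analyzed by Pr\"uss, Simonett and Zacher \cite{PSZ}; see also the monograph \cite{PS}. This theory ends when a droplet disappears or two droplets meet, events which one expects in the course of Ostwald ripening.

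Global weak solutions are known for simpler systems. Luckhaus \cite{Luc} constructed them for the Stefan problem with Gibbs-Thomson law by global minimization, and R\"oger \cite{Rog} by local minimization. A simplified model with convection was treated by Hoffmann and Starovoitov \cite{HS}. For the isothermal Navier-Stokes/Mullins-Sekerka system we refer to Abels and R\"oger \cite{AR} and Abels and Poiatti \cite{AP}. Weak-strong uniqueness was proved by Fischer and Hensel \cite{FH} for two-phase flows without phase transition, and by Fischer, Hensel, Laux and Simon \cite{FHLS} for the Mullins-Sekerka flow. Weak solutions of the Stefan problem with surface tension are not unique \cite{Luc}; Guo, Nadtochiy and Shkolnikov \cite{GNS} recover uniqueness in a radial setting by a condition on the jumps of the interface. We know of no global existence result for \eqref{P} with large data, and of no weak-strong uniqueness theorem in general geometry, even when there is no flow.

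The purpose of this paper is to supply both. Weak solutions may jump in time, and we restrict the jumps by a condition with a parameter $\delta\ge0$: an energy barrier can be crossed only by changing the phase in a volume of size at most $\delta$. We prove the following.
\begin{itemize}
\item For each $\delta\geq0$ and all data of finite energy and entropy there is a global weak solution satisfying this condition (Theorem \ref{exist}).
\item Every such solution agrees with the classical one, if $\delta$ is zero or small (Theorem \ref{unique}). Without a condition on the jumps this is false.
\item For $\delta>0$ the solutions constructed approach the set of equilibria, with no a priori assumption on the evolution (Theorem \ref{asym}).
\end{itemize}
Viscosity, conductivity and heat capacity may depend on temperature and phase. We assume that the latent heat does not vanish and that the conductivity grows at high temperatures. For $\delta=0$ the surface energy is carried by a varifold, and we do not prove that it reduces to the area of the interface. Classical solutions are taken to be smooth in each phase; the minimal regularity of \cite{PSSS} is not considered.

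The formulation by an entropy inequality and the total energy balance, and the bulk part of the relative entropy, follow Feireisl and Novotn\'y \cite{FN}. The varifold form of the Gibbs-Thomson law is that of Chen \cite{Chen}, and the interfacial part of the relative entropy is that of \cite{FH,FHLS}. From \cite{Luc} we take the ideas of separating temperature and phase by their different regularity, and of deducing convergence of areas from minimality.

The uniqueness proof does not close by Gronwall's lemma. Since the gradients of $u$ and $\theta$ jump across the interface, the relative entropy inequality contains the space-time volume $Z$ between the two interfaces, which is of first order in their distance. We accept this loss, and conclude only that all quadratic errors are bounded by $CZ$. The difference of the two solutions then solves the linearized problem with $L_1$-data of size $CZ$. A duality argument turns this into $Z\le Z/2$ on short time intervals. The dual problem reduces, through a heat equation on the interface, to the linear problem solved in \cite{PSSS}.

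The plan is as follows. Section 2 contains the definitions and the main results. Approximate solutions are built in Section 3, and the limit is taken in Section 4. Section 5 deals with large times. The relative entropy is estimated in Section 6, the linear problem and its dual are studied in Section 7, and uniqueness is proved in Section 8.

\section{Weak Solutions and Main Results}
Put $F=\jump\psi=\psi_2-\psi_1$, so that $l=\theta F'$. Throughout we assume that $\psi_i,\mu_i,d_i\in C^\infty(0,\infty)$ and that, for some $\alpha\ge2$ and $C_0\geq1$,
\begin{equation}\label{H}
C_0^{-1}\le\ \kappa_i(\theta),\ \ \mu_i(\theta),\ \ |F'(\theta)|,\ \ \frac{d_i(\theta)}{1+\theta^\alpha}\ \le C_0,\qquad\theta>0,\ i=1,2 .
\end{equation}
Any smooth laws with $\kappa_i,\mu_i,d_i>0$ and $l\ne0$ on a compact range of temperatures can be extended so that \eqref{H} holds. We write $|\cdot|_p$ for the norm of $L_p$, $H^1$ for $H^1_2$, $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. By \eqref{H},
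$$|\eta_i(\theta)-\eta_i(\theta')|\simeq|\log(\theta/\theta')|,\quad c\theta-C\le\epsilon_i(\theta)\le C(1+\theta),\quad |F(\theta)|\lesssim1+\theta.$$

The phases are described by the indicator $\chi$ of $\Omega_1$. It lies in $\cX=BV(\Omega;\{0,1\})$, which we equip with the $L_1$-metric, and $\Per\chi$ is the perimeter in $\Omega$. For a pair $f_1,f_2$ let $f(\theta,\chi)=\chi f_1(\theta)+(1-\chi)f_2(\theta)$. Thus $\psi=\psi_2-\chi F$ and $\eta=\eta_2+\chi F'$. We set
\begin{gather*}
q=d(\theta,\chi)\nabla\log\theta,\qquad P=\frac{S:Du}\theta+q\cdot\nabla\log\theta,\\
\sE(u,\theta,\chi)=\int_\Omega\Big(\frac12|u|^2+\epsilon(\theta,\chi)\Big)+\sigma\Per\chi .
\end{gather*}
So $-q$ is the entropy flux, $P$ the entropy production and $\sE$ the total energy.

A {\em varifold} is a finite nonnegative measure $\cV$ in the variables $(x,\omega)\in\bar\Omega\times\mathbb S^{n-1}$; its mass is denoted by $|\cV|$. It is {\em compatible} with $\chi$ if
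\begin{equation}\label{comp}
\int\omega\cdot B\,d\cV=\int_\Omega\chi\dv B,\qquad B\in C^1_c(\Omega)^n.
\end{equation}
The basic example is $\cV[\chi]$, the surface measure of the reduced boundary of $\{\chi=1\}$ in $\Omega$, with $\omega$ the outer normal.

{\em Data of finite energy and entropy} are triples with $u_0\in L_{2,\sigma}(\Omega)$, $\chi_0\in\cX$, $\theta_0>0$ and $\theta_0,\log\theta_0\in L_1(\Omega)$. We put $\eta_0=\eta(\theta_0,\chi_0)$ and $\sE_0=\sE(u_0,\theta_0,\chi_0)$.

\begin{definition}\label{weak}
A {\em weak solution} on $I=[0,T_0)$, $T_0\le\infty$, consists of measurable functions $u$, $\theta>0$, $\chi$ and a measurable family of varifolds $\cV_t$ such that
$$u\in L_\infty(I;L_{2,\sigma})\cap L_2(I;H^1_0),\quad\theta,\log\theta\in L_\infty(I;L_1),\quad P\in L_1(I\times\Omega),$$
$\log\theta(t)\in H^1$ and $\chi(t)\in\cX$ for a.e.\ $t$, and the following four laws hold.

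\smallskip\noindent{\bf Balance of Momentum.} For all solenoidal $\zeta\in C_c^\infty(I\times\Omega)^n$,
\begin{equation}\label{W1}
\int_I\!\int_\Omega\big\{u\cdot\pd_t\zeta+(u\otimes u-S):\nabla\zeta-\chi\nabla F(\theta)\cdot\zeta\big\}+\int_\Omega u_0\cdot\zeta(0)=0.
\end{equation}
{\bf Entropy Inequality.} There is a Radon measure $\fm\ge0$ on $I\times\bar\Omega$ such that, with $\eta=\eta(\theta,\chi)$, for all $\varphi\in C^1_c(I\times\bar\Omega)$,
\begin{equation}\label{W2}
\int_I\!\int_\Omega\big\{\eta\pd_t\varphi+(\eta u-q)\cdot\nabla\varphi+P\varphi\big\}+\int\varphi\,d\fm+\int_\Omega\eta_0\varphi(0)=0.
\end{equation}
{\bf Gibbs-Thomson Law.} For a.e.\ $t$, $\cV_t$ is compatible with $\chi(t)$, and for all $B\in C^1(\bar\Omega)^n$ tangential to $\pd\Omega$,
\begin{equation}\label{W3}
\sigma\int(\dv B-\omega\otimes\omega:\nabla B)\,d\cV_t=\int_\Omega\chi\dv(F(\theta)B).
\end{equation}
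{\bf Conservation of Energy.} For a.e.\ $t$,
\begin{equation}\label{W4}
\int_\Omega\Big(\frac12|u|^2+\epsilon(\theta,\chi)\Big)+\sigma|\cV_t|=\sE_0 .
\end{equation}
\end{definition}

By \eqref{W3}, the force in \eqref{W1} is the usual surface tension. The interface may reach $\pd\Omega$, and then \eqref{W3} encodes a right contact angle.

A {\em classical solution} on $[0,T_0]$ is a solution of \eqref{P} for which $\Gamma(t)=\pd\Omega_1(t)\subset\Omega$ is a smooth family of nonempty closed hypersurfaces, and $u,\pi$ and $\theta>0$ are smooth on the space-time closure of each phase. It is a weak solution with $\cV_t=\cV[\chi(t)]$ and $\fm=0$. Indeed, the part of $\pd_t\eta+\dv(\eta u-q)$ carried by $\Gamma$ is $F'(\theta)(V_\Gamma-u\cdot\nu)-\jump{q\cdot\nu}$, which vanishes by the last line of \eqref{P}.

We turn to the jumps. By \eqref{W1}, $u$ is weakly continuous in $L_2$. By \eqref{W2}, $\eta$ has at each $t>0$ an essential left limit $\eta(t-)$ in the weak$^*$ topology of measures on $\bar\Omega$; we put $\eta(0-)=\eta_0$ and $\chi(0)=\chi_0$. The energy as a function of the entropy is
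$$\sE^*(u,\eta,\chi)=\frac12|u|_2^2+\sigma\Per\chi+\sup_{0<\Theta\in C^1(\bar\Omega)}\Big\{\int\Theta\,d\eta+\int_\Omega\psi(\Theta,\chi)\Big\}.$$
It is lower semicontinuous. As $\Theta\mapsto\Theta\eta(\theta,\chi)+\psi(\Theta,\chi)$ is concave with maximum $\epsilon(\theta,\chi)$ at $\Theta=\theta$, we have $\sE^*(u,\eta(\theta,\chi),\chi)=\sE(u,\theta,\chi)$. The phase distributions which are energetically accessible during $[t_1,t_2]$ form the set
$$\cK[t_1,t_2]=\{\chi'\in\cX:\ \sE^*(u(t),\eta(t-),\chi')\le\sE_0\text{ for some }t\in[t_1,t_2]\}.$$
A {\em $\delta$-chain} is a finite sequence in $\cX$ whose consecutive members have distance less than $\delta$.

\begin{definition}
Let $\delta\ge0$. A weak solution is {\em $\delta$-admissible} if there is a null set $\cN\subset(0,T_0)$ such that, for all $t_1<t_2$ in $I\setminus\cN$ and all $\delta'>\delta$, there is a $\delta'$-chain in $\cK[t_1,t_2]$ from $\chi(t_1)$ to $\chi(t_2)$.
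\end{definition}

Every weak solution with $\chi\in C(I;L_1)$ is $0$-admissible, because $\chi(t)\in\cK[t,t]$ for all $t$, by \eqref{W4} and lower semicontinuity. Our main results read as follows.

\begin{theorem}\label{exist}
Assume \eqref{H} and let $\delta\ge0$. For all data of finite energy and entropy there is a $\delta$-admissible weak solution on $[0,\infty)$. If $\delta>0$, it can be chosen such that for a.e.\ $t$ the following assertions hold.
\begin{itemize}
\item[\bf(i)] $\cV_t=\cV[\chi(t)]$; in particular $\sE(u(t),\theta(t),\chi(t))=\sE_0$.
\item[\bf(ii)] For all $\chi'\in\cX$ with $|\chi'-\chi(t)|_1<\delta$,
\begin{equation}\label{amin}
\Per\chi(t)\le\Per\chi'+C\int_\Omega|\chi'-\chi(t)|(1+|\theta(t)|).
\end{equation}
\item[\bf(iii)] The interface in $\Omega$ is empty or a hypersurface of class $C^{1,1/4}_{loc}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{unique}
Assume \eqref{H} and let $(\bar u,\bar\pi,\bt,\bG)$ be a classical solution on $[0,T_0]$, with indicator $\bar\chi$. There is $\delta_0>0$ such that every $\delta$-admissible weak solution on $[0,T_0)$ with $0\le\delta<\delta_0$ and the same initial data satisfies
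$$(u,\theta,\chi)(t)=(\bar u,\bt,\bar\chi)(t),\quad\cV_t=\cV[\bar\chi(t)]\qquad\text{for a.e. }t\in(0,T_0).$$
In particular, a $0$-admissible weak solution agrees with the classical solution on the whole interval of existence of the latter.
\end{theorem}

\begin{theorem}\label{asym}
Let $\delta>0$ and consider a solution as in Theorem \ref{exist}. There is a set $\cN_\infty\subset\R_+$ of finite measure such that each sequence $t_j\to\infty$ outside $\cN_\infty$ has a subsequence with
$$(u,\theta)(t_j)\to(0,\theta_*)\text{ in }H^1,\quad\chi(t_j)\to\chi_*\text{ in }L_1,\quad\Per\chi(t_j)\to\Per\chi_* .$$
Here $\theta_*>0$ is constant, and $(0,\theta_*,\chi_*,\cV[\chi_*])$ is a stationary weak solution with energy $\sE_0$. Its interface is smooth in $\Omega$ and satisfies $F(\theta_*)+\sigma H=0$. If it is nonempty and stays away from $\pd\Omega$, it consists of finitely many disjoint spheres of equal radius.
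\end{theorem}

\noindent{\bf Remark.} Admissibility cannot be omitted in Theorem \ref{unique}. Take $\psi_1=1-\theta\log\theta$, $\psi_2=\theta-\theta\log\theta$, and an equilibrium with $\bt\ge2$ in which $\Omega_1$ is a ball of radius $(n-1)\sigma/(\bt-1)$. Convert all of $\Omega_2$ into phase 1, at the constant temperature $\theta'\geq\bt-1$ which preserves the total energy. There the entropy rises from $\log\bt$ to $1+\log\theta'$. Hence any weak solution starting from the new state is also a weak solution for the equilibrium data, and it has larger total entropy than the equilibrium.

\section{The Approximate Problem}
Fix $m\in\mathbb N$ and put $\lambda=1/m$, $\delta_m=\delta+1/m$. For $\theta\in\R$ let $\theta_\lambda=\max\{\theta,\lambda\}$ and $L(\theta)=\int_1^\theta dr/r_\lambda$. Let $\psi_i^\lambda\in C^1(\R)$ agree with $\psi_i$ on $[\lambda,\infty)$ and have second derivative $-1/\lambda$ on $(-\infty,\lambda)$. The derived functions satisfy, uniformly in $\lambda$,
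\begin{equation}\label{reg}
(\eta_i^\lambda)'\simeq L',\quad (F^\lambda)'(\theta)=F'(\theta_\lambda),\quad
c|\theta|-C\le\epsilon^\lambda_i(\theta)\le C(1+\theta_\lambda+\lambda L(\theta)^2).
\end{equation}
To see the last estimate, note that $\epsilon_i^\lambda(\theta)=\epsilon_i(\lambda)+(\theta^2-\lambda^2)/2\lambda$ and $|\theta-\lambda|\le\lambda|L(\theta)|$ for $\theta<\lambda$.

Let $X_m$ be the space of polynomials of degree at most $m$. Let $Y_m$ be increasing finite-dimensional subspaces of $C^\infty_{c,\sigma}(\Omega)$ whose union is $C^1$-dense in that space. For $y\in X_m$ and $\chi\in\cX$ define
$$U(y,\chi)=\max_{\Theta\in X_m}\int_\Omega\big(y\Theta+\psi^\lambda(\Theta,\chi)\big).$$
The function $\psi_i^\lambda$ is strictly concave and tends to $-\infty$ superlinearly. So there is a unique maximizer $\theta=\theta[y,\chi]$, and it depends continuously on $(y,\chi)$. It is characterized by the property that $y$ is the $L_2$-projection of $\eta^\lambda(\theta,\chi)$ to $X_m$. Moreover $U=\int_\Omega\epsilon^\lambda(\theta,\chi)$ and $\nabla_yU=\theta$. We put
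$$\sE_m(u,y,\chi)=\tfrac12|u|_2^2+U(y,\chi)+\sigma\Per\chi,\qquad e_m=\sE(u_0,(\theta_0)_\lambda,\chi_0).$$
Then $e_m\to\sE_0$. We start from $\chi_0$ and the projections of $u_0$ to $Y_m$ and of $\eta((\theta_0)_\lambda,\chi_0)$ to $X_m$. By concavity this state has $\sE_m\le e_m$. With a time step $\tau\le1/m$, we now alternate two operations.

\medskip\noindent{\bf Relaxation of the Phases at the Times $j\tau$, $j\ge0$.}
Let $(u,y,\chi^-)$ be given with $\sE_m\le e_m$. The set
$$\mathcal A=\{(c,\chi')\in[0,\infty)\times\cX:\ \sE_m(u,y+c,\chi')\le e_m\}$$
is compact, as one sees by taking $\Theta=1$. Let $\mathcal A'$ be its projection to $\cX$, and let $\mathcal C$ be the set of points joined to $\chi^-$ by a $\delta_m$-chain in $\mathcal A'$. This set is closed. Choose $(c,\chi)\in\mathcal A$ with $\chi\in\mathcal C$ and $c$ maximal, and take $(u,y+c,\chi)$ as the new state. Then
\begin{equation}\label{locmin}
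e_m=\sE_m(u,y+c,\chi)\le\sE_m(u,y+c,\chi')\qquad\text{if }|\chi'-\chi|_1<\delta_m.
\end{equation}
Indeed, if such a $\chi'$ had energy less than $e_m$, it would belong to $\mathcal C$ and $c$ could be increased.

\medskip\noindent{\bf Flow on the Intervals $(j\tau,(j+1)\tau)$.}
Keep $\chi$ fixed, put $\theta=\theta[y,\chi]$ and
$$S=2\mu(\theta_\lambda,\chi)Du,\quad q=d(\theta_\lambda,\chi)\nabla L(\theta),\quad P=S:Du/\theta_\lambda+q\cdot\nabla L(\theta),$$
and solve the ordinary differential equations
\begin{equation}\label{ode}
\begin{aligned}
\frac d{dt}\int_\Omega u\cdot\zeta&=\int_\Omega\big\{(u\otimes u-S):\nabla\zeta-\chi\nabla F^\lambda(\theta)\cdot\zeta\big\},&&\zeta\in Y_m,\\
\frac d{dt}\int_\Omega y\varphi&=\int_\Omega\big\{(\eta^\lambda(\theta,\chi)u-q)\cdot\nabla\varphi+P\varphi\big\},&&\varphi\in X_m .
\end{aligned}
\end{equation}
Peano's theorem applies. Take $\zeta=u$ and $\varphi=\theta$. Since $\int\eta^\lambda u\cdot\nabla\theta=\int\chi\nabla F^\lambda(\theta)\cdot u$, we get $\frac d{dt}\sE_m=-\int_\Omega P(\theta_\lambda-\theta)\le0$. Hence the state stays in a set $\{\frac12|u|_2^2+U\le e_m,\ \Per\chi\le C\}$, which is compact by \eqref{reg} and independent of $\tau$. So the construction goes on for all times. By uniform continuity on this set we may fix $\tau$ so small that, during each flow step, $\sE_m$, $\theta\in C(\bar\Omega)$ and $F^\lambda(\theta)\in C^1(\bar\Omega)$ change by at most $1/m$.

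We denote the resulting right-continuous functions by $u_m,y_m,\chi_m,\theta_m$, and put $\cV_{m,t}=\cV[\chi_m(t)]$.

\begin{proposition}\label{approx}
For all $t\ge0$ the following hold, with $C$ independent of $m$.
\begin{itemize}
\item[\bf(a)] $e_m-1/m\le\sE_m\le e_m$.
\item[\bf(b)] \eqref{W3} holds for $(\theta_m,\chi_m,\cV_m,F^\lambda)$, up to an error $C|B|_{C^1}/m$.
\item[\bf(c)] \eqref{amin} holds for $(\theta_m,\chi_m)$.
\item[\bf(d)] There is a $\delta_m$-chain from $\chi_m(t-)$ to $\chi_m(t)$ whose members $\chi'$ satisfy
$$\tfrac12|u_m(t)|_2^2+\sigma\Per\chi'+\int_\Omega\big(y_m(t-)\Theta+\psi^\lambda(\Theta,\chi')\big)\le e_m,\qquad0\le\Theta\in X_m.$$
\end{itemize}
\end{proposition}
\begin{proof}
Assertions (a) and (d) hold by construction, since $c\ge0$. By the choice of $\tau$, it suffices to prove (b), without error, and (c) for a state $(y,\chi,\theta)$ just after relaxation.

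Let $\chi_\ve$ be the image of $\chi$ under the flow of $B$, and let $\theta_\ve=\theta[y,\chi_\ve]$. Then $\theta_\ve\to\theta$ in $X_m$, and so
$$U(y,\chi_\ve)-U(y,\chi)\le-\int_\Omega(\chi_\ve-\chi)F^\lambda(\theta_\ve)=-\ve\int_\Omega\chi\dv(F^\lambda(\theta)B)+o(\ve).$$
Now \eqref{locmin} and the first variation of the perimeter, for both signs of $\ve$, give (b).

For (c), define $\theta'$ pointwise by $\eta^\lambda(\theta',\chi')=\eta^\lambda(\theta,\chi)$. Then $|L(\theta')-L(\theta)|\le C$ by \eqref{reg}, whence $|\theta'|\lesssim1+|\theta|$. Using concavity twice,
$$U(y,\chi')\le\int_\Omega\big(\eta^\lambda(\theta,\chi)\theta'+\psi^\lambda(\theta',\chi')\big)\le U(y,\chi)+\int_\Omega|\chi'-\chi||F^\lambda(\theta')|.$$
Together with \eqref{locmin} this is (c).
\end{proof}

\section{Global Existence}
In this section we prove Theorem \ref{exist}. Put $\ell_m=L(\theta_m)$ and $\eta_m=\eta^\lambda(\theta_m,\chi_m)$. Subsequences are not relabeled, and convergence in space-time is meant on bounded time intervals.

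\medskip\noindent{\bf Step 1. Bounds.}
The energy bounds $|u_m|_2$, $|\theta_m|_1$ and $\Per\chi_m$. Take $\varphi=1$ in \eqref{ode}, and recall that relaxation increases $y$. This gives $\int_\Omega\eta_m(t)\ge-C+\int_0^t\!\int_\Omega P_m$. Since $\eta_m\le C(1+|\theta_m|)$, we conclude that
$$\sup_t|\ell_m(t)|_1+\int_0^\infty\!\!\int_\Omega P_m\le C,\qquad
P_m\gtrsim|\nabla\ell_m|^2+|\nabla\theta_m|^2+|\nabla(\theta_m)_\lambda^{\alpha/2}|^2 .$$
Here we used $\alpha\geq2$. Next take $\zeta=u_m$. As $|\nabla F^\lambda(\theta_m)|\lesssim|\nabla\theta_m|$, the inequalities of Korn and Poincar\'e bound $u_m$ in $L_2(\R_+;H^1_0)$. The functions $\ell_m$ and $(\theta_m)_\lambda^{\alpha/2}$ are bounded in $L_{2,loc}([0,\infty);H^1)$. From
$$\int_\Omega|\ell|^{5/2}\le|\ell|_4^2|\ell|_1^{1/2},\qquad\int_\Omega\theta_\lambda^{\alpha+1/2}\le|\theta_\lambda^{\alpha/2}|_4^2|\theta_\lambda|_1^{1/2}$$
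we obtain space-time bounds for $\ell_m$ in $L_{5/2}$ and for $(\theta_m)_\lambda$ in $L_{\alpha+1/2}$.

\medskip\noindent{\bf Step 2. Disappearance of the interface.}
Consider the set of all $t\in[0,\infty)$ for which, along some subsequence, there are $t_m\to t$ such that $\chi_m(t_m)$ converges to a constant. This set is closed. Let $t_*$ be its minimum, with $t_*=\infty$ if it is empty.

If $t_*<\infty$, we pass to a corresponding subsequence, where we may take the $t_m$ to be relaxation times, and we modify the scheme from $t_m$ on. We keep $\chi_m=\chi_m(t_m)$, delete the perimeter from $\sE_m$, and put $\cV_{m,t}=0$. Relaxation now consists only in adding to $y$ a constant $c\geq0$ which restores the energy $e_m$. Step 1 and Proposition \ref{approx}(a) remain valid.

As a result, $\chi_m(t)$ converges to a constant for $t>t_*$, while for $t<t_*$ no subsequence of $\chi_m(t)$ does.

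\medskip\noindent{\bf Step 3. Compactness.}
By \eqref{ode}, the functions $\int_\Omega u_m\cdot\zeta$, $\zeta\in\bigcup Y_j$, are equicontinuous in time. Hence $u_m(t)\rightharpoonup u(t)$ in $L_2$, locally uniformly in $t$. With the $H^1$-bound this gives $u_m\to u$ in $L_2$ in space-time. For a polynomial $\varphi$, the functions $\int_\Omega\eta_m\varphi$ have locally bounded variation in time, uniformly in $m$; note that the sum of the constants $c$ is bounded by Step 1. By Helly's theorem we may assume that they converge for every $t$ and every polynomial $\varphi$.

Fix $t\ne t_*$. Let $(\ell',\chi')$ and $(\ell'',\chi'')$ be limits in $L_2\times L_1$ of two subsequences of $(\ell_m,\chi_m)(t)$ along which $\ell_m(t)$ is bounded in $H^1$. We claim that they coincide. We know that $\eta(e^{\ell'},\chi')=\eta(e^{\ell''},\chi'')$, that is,
$$\eta(e^{\ell''},\chi'')-\eta(e^{\ell'},\chi'')=(\chi'-\chi'')F'(e^{\ell'}).$$
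By \eqref{H}, $\ell''-\ell'$ vanishes where $\chi'=\chi''$. Elsewhere it has modulus at least $c>0$ and the sign of $(\chi'-\chi'')F'$. So $\chi'-\chi''$ is a Lipschitz function of $\ell''-\ell'\in H^1$. Being integer-valued, it is constant. The constants $\pm1$ are excluded by Step 2, and the claim follows.

Consequently, for each $R$ the distance between $(\ell_m,\chi_m)(t)$ and $(\ell_{m'},\chi_{m'})(t)$ tends to zero as $m,m'\to\infty$ subject to $|\ell_m(t)|_{H^1},|\ell_{m'}(t)|_{H^1}\le R$. In a bounded interval this constraint fails on a set of times of measure at most $C/R^2$. Therefore $(\ell_m,\chi_m)$ is a Cauchy sequence in measure. We may assume that it converges a.e.\ to $(\log\theta,\chi)$, which defines $\theta>0$. By Step 1 and \eqref{reg},
\begin{gather*}
\theta_m\to\theta,\quad\eta_m\to\eta(\theta,\chi),\quad d((\theta_m)_\lambda,\chi_m)^{1/2}\to d(\theta,\chi)^{1/2}\quad\text{in }L_2,\\
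\epsilon^\lambda(\theta_m,\chi_m)\to\epsilon(\theta,\chi)\quad\text{in }L_1 .
\end{gather*}
We may also assume that $(\theta_m,\eta_m,\chi_m)(t)$ converges in $L_1(\Omega)$ for all $t>0$ outside a null set $\cN$.

\medskip\noindent{\bf Step 4. Passage to the limit.}
The two fields $(2\mu/(\theta_m)_\lambda)^{1/2}Du_m$ and $d^{1/2}\nabla\ell_m$, whose squares add up to $P_m$, are bounded in $L_2$. Each is the product of an a.e.\ convergent and a weakly convergent factor. By Egorov's theorem they converge weakly to the corresponding expressions in $(u,\theta,\chi)$. Hence $q_m\rightharpoonup q$ in $L_1$, and $\liminf\iint P_m\varphi\ge\iint P\varphi$ for $\varphi\ge0$. In the same way $S_m\rightharpoonup S$ and $\chi_m\nabla F^\lambda(\theta_m)\rightharpoonup\chi\nabla F(\theta)$ in $L_2$.

Thus \eqref{ode} yields \eqref{W1}. It also shows that the left side of \eqref{W2}, without $\fm$, is nonpositive for $\varphi\ge0$ polynomial in $x$, and by density for all $\varphi\ge0$. This defines $\fm\ge0$. Finally, $\cV_{m,t}\,dt$ converges weakly$^*$ to a measure $\cV_t\,dt$. Now \eqref{comp}, \eqref{W3} and \eqref{W4} follow from Proposition \ref{approx}(a),(b). For $t>t_*$ both sides of \eqref{comp} and \eqref{W3} vanish.

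\medskip\noindent{\bf Step 5. Admissibility.}
Enlarge $\cN$ so that, for $t>0$ outside $\cN$, we have $t\ne t_*$, $\eta(t-)=\eta(t)$ and \eqref{W4}. Let $t_1<t_2$ lie outside $\cN$. If $t_1>t_*$, then $\chi(t_2)=\chi(t_1)\in\cK[t_1,t_2]$. Otherwise, Proposition \ref{approx}(d) provides $\delta_m$-chains $K_m$ whose endpoints converge to $\chi(t_1)$ and $\chi(t_2)$. They lie in a fixed compact subset of $\cX$, so a subsequence converges in the Hausdorff metric to a set $K$. For each $\delta'>\delta$, $K$ contains a $\delta'$-chain from $\chi(t_1)$ to $\chi(t_2)$.

It remains to show $K\subset\cK[t_1,t_2]$. A point $\chi'\in K$ is a limit of points satisfying the inequality in (d) at times $s_m\to s\in[t_1,t_2]$. Let $\Theta$ be a polynomial which is positive on $\bar\Omega$. If $s>0$, then for $0<t<s$ and large $m$,
$$\int_\Omega y_m(s_m-)\Theta\ge\int_\Omega\eta_m(t)\Theta-|\nabla\Theta|_\infty\int_t^{s_m}\!\!\int_\Omega|\eta_mu_m-q_m| .$$
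The last integrand is uniformly integrable. Let $m\to\infty$ and then $t\uparrow s$, $t\notin\cN$. This gives $\liminf\int y_m(s_m-)\Theta\ge\int\Theta\,d\eta(s-)$. For $s=0$ the same follows by starting from the initial datum. Since polynomials are dense in $C^1(\bar\Omega)$, (d) yields $\sE^*(u(s),\eta(s-),\chi')\le\sE_0$.

\medskip\noindent{\bf Step 6. The case $\delta>0$.}
For $t>t_*$ there is nothing to prove. Let $0<t<t_*$, $t\notin\cN$. Proposition \ref{approx}(c) with $\chi'=\chi(t)$ gives $\Per\chi_m(t)\to\Per\chi(t)$. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} then yields $\cV_{m,t}\to\cV[\chi(t)]$, which proves (i). Assertion (ii) is the limit of (c). As $\theta(t)\in L_6(\Omega)$, a modification of $\chi(t)$ in a small ball of radius $r$ lowers the perimeter by at most $C(t)r^{5n/6}\le C(t)r^{n-1+1/2}$. By Tamanini's theorem \cite{Tam}, a set in dimension $n\le7$ which minimizes the perimeter in small balls up to an error $Cr^{n-1+2\beta}$, $0<\beta<1$, has a $C^{1,\beta}$-boundary. This proves (iii). \qed

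\section{Asymptotic Behaviour}
We prove Theorem \ref{asym}. The function $g=|\nabla u|_2^2+|\nabla\theta|_2^2$ is integrable on $\R_+$. Choose a positive function $g_0$ with $g_0(t)\to0$ and $g/g_0$ integrable. Let $\cN_\infty$ be the union of $\{g>g_0\}$ and the null sets of Definition \ref{weak} and Theorem \ref{exist}; it has finite measure.

Let $t_j\to\infty$ outside $\cN_\infty$. Then $u(t_j)\to0$ in $H^1$. Along a subsequence, $\chi(t_j)\to\chi_*$ and $\theta(t_j)$ tends in $H^1$ to a constant $\theta_*$. This constant is positive because $|\log\theta(t_j)|_1$ is bounded. Taking $\chi'=\chi_*$ in \eqref{amin} shows that the perimeters converge. So \eqref{W3}, \eqref{W4} and \eqref{amin} pass to the limit, and the limit is a stationary weak solution. As in Step 6 its interface is of class $C^{1,1/4}$. It has constant mean curvature by \eqref{W3}, and hence is smooth. If it is compact in $\Omega$, then by Alexandrov's theorem each of its finitely many components is a sphere, of radius $(n-1)\sigma/|F(\theta_*)|$. \qed

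\section{The Relative Entropy}
From now on the classical solution of Theorem \ref{unique} is fixed. A bar marks quantities evaluated at it; for instance $\bar F'=F'(\bt)$. We write $\Delta_\bG$ for the Laplace-Beltrami operator of $\bG=\bG(t)$. In this section all constants depend only on the classical solution, on $\Omega$ and on the constitutive laws.

\medskip\noindent{\bf The Interface.}
Let $s$ be the signed distance to $\bG$, negative in phase 1, and let $\Pi$ be the nearest point projection. Fix $a\in(0,1)$ such that $\{|s|\le2a\}\subset\Omega$ is a tubular neighborhood for all $t$. There we use coordinates $x=y+r\nu(y)$, $y\in\bG$, with Jacobian $j=1+O(r)$. Fix $\beta_0\in C_c^\infty(-a,a)$ with $\beta_0(0)=1$ and $0\le\beta_0(r)\le1-r^2/a^2$, and put $\xi=\beta_0(s)\nabla s$. For $\chi\in\cX$ and a compatible varifold $\cV$ define
\begin{gather*}
z=\chi-\bar\chi,\qquad N=|z|_1,\qquad W=\int_\Omega|z||s|,\qquad G=\int(1-\omega\cdot\xi)\,d\cV,\\
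h(y)=\int_{-a}^az(y+r\nu(y))\beta_0(r)\,dr,\qquad y\in\bG.
\end{gather*}
The function $h$ is a substitute for the height function. With $\omega_\top$ the part of $\omega$ orthogonal to $\nabla s$, we have
\begin{equation}\label{tilt}
1-\omega\cdot\xi\ge\min\{1,s^2/a^2\},\qquad2(1-\omega\cdot\xi)\ge|\omega-\xi|^2\ge|\omega_\top|^2 .
\end{equation}

For a tangent field $Y$ on $\bG$ let $\tilde Y=j^{-1}(I+r\nabla_\bG\nu)Y$. This field is orthogonal to $\nabla s$, and $\dv\tilde Y=j^{-1}\dv_\bG Y$ by Piola's identity. Since $\int_\bG\dv_\bG Y=0$, \eqref{comp} gives
\begin{equation}\label{piola}
\int_\bG\Big(\int_{-a}^az\,\beta(r)\,dr\Big)\dv_\bG Y=\int\beta(s)\,\tilde Y\cdot\omega_\top\,d\cV .
\end{equation}
This holds for $\beta\in C_c^1(-a,a)$, and hence for all bounded Borel functions $\beta$ vanishing outside $(-a,a)$.

\begin{lemma}\label{geo}
The following estimates hold.
\begin{itemize}
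\item[\bf(a)] $|\int_\bG h\dv_\bG Y|\lesssim|Y|_\infty(G^{1/2}+G)$, and $|\int_\Omega z\varphi-\int_\bG h\varphi|\lesssim|\varphi|_{W^1_\infty}W$.
\item[\bf(b)] $N\lesssim|h|_1+G+W$.
\item[\bf(c)] $W\lesssim N^2+NG^{1/2}+G^{3/2}$.
\item[\bf(d)] $W\le\ve G+C_\ve N^2$ for each $\ve>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) follows from \eqref{piola}, \eqref{tilt} and $|\cV|\le G+C$, and from $|j-\beta_0|\lesssim|r|$.

Call $y\in\bG$ {\em regular} if $r\mapsto\chi(y+r\nu(y))$ is essentially nonincreasing on $(-a,a)$. It is then the indicator of $\{r<r(y)\}$ for some $r(y)\in[-a,a]$. By \eqref{comp}, the positive part of the measure $\pd_r\chi$ has mass at most $C\int(\omega\cdot\nabla s)_-\,d\cV\le CG$. By slicing \cite[Section 3.11]{AFP}, the set of irregular $y$ has measure at most $CG$. For regular $y$ we have $\int|z|\,dr=|r(y)|\lesssim|h(y)|$. The region $|s|\ge a$ contributes at most $W/a$ to $N$. This proves (b).

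For (c) we may assume $N>0$ and $G\le1$. Put $h_\lambda(y)=\int_{\lambda<|r|<a}|z|\,dr$ for $\lambda>0$. If $\lambda<a$, choose a smooth $\beta$ with $0\le\beta\le1$, $\beta(0)=0$, $\beta=1$ for $|r|\ge\lambda$, and $|\beta'|\lesssim1/\lambda$. Then
$$\cV(\{|s|>\lambda\})\le G+\int_\Omega z\dv(\beta(s)\xi)\lesssim G+N/\lambda .$$
Now use \eqref{piola} with $\sgn(r)1_{\{\lambda<|r|<a\}}$, noting that $z\sgn r=|z|$. It shows that the total variation of $h_\lambda$ is at most $CG^{1/2}(G+N/\lambda)^{1/2}$. Since $\dim\bG\le2$, $BV(\bG)$ embeds into $L_2(\bG)$, and therefore
$$|h_\lambda|_2^2\lesssim G^2+GN/\lambda+N^2,\qquad\lambda>0 .$$
For regular $y$ we have $\int|z||r|\,dr=r(y)^2/2\le\lambda|r(y)|+2h_\lambda(y)^2$. With $\lambda=G^{1/2}+N$, these points contribute at most $C(N^2+NG^{1/2}+G^2)$ to $W$. For the others we use $\int|z||r|\,dr=\int_0^ah_\lambda\,d\lambda$. They contribute at most
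$$CG^{1/2}\int_0^a|h_\lambda|_2\,d\lambda\lesssim G^{3/2}+GN^{1/2}+NG^{1/2}\lesssim G^{3/2}+NG^{1/2}.$$
Finally, let $\beta$ be smooth, with $\beta=0$ for $|r|\le a/2$ and $\beta=1$ for $|r|\ge a$. By \eqref{tilt} the $BV$-norm of $\beta(s)z$ is at most $C(G+W)$. As $BV(\Omega)\subset L_{3/2}(\Omega)$, the region $|s|\ge a$ contributes at most $C(G+W)^{3/2}$. Since $W\lesssim N$, the term $W^{3/2}$ can be absorbed if $N$ is small. If $N$ is not small, then $W\lesssim N^2$. This proves (c).

If $G\le c\ve^2$, (d) follows from (c). Otherwise $W\le CN\le c\ve^3+C_\ve N^2\le\ve G+C_\ve N^2$.
\end{proof}

\noindent{\bf The Bulk.}
For a weak solution with the same data as the classical one, put
\begin{gather*}
v=u-\bar u,\qquad w=\theta-\bt,\qquad\vt=\theta/\bt,\qquad A=\{1/2\le\vt\le2\},\\
e=\epsilon(\theta,\chi)-\bt\eta(\theta,\chi)-\psi(\bt,\chi)=\int_\bt^\theta\kappa(r,\chi)\Big(1-\frac\bt r\Big)dr\simeq\vt-1-\log\vt,\\
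f=|\log\vt|+|\vt^{\alpha/2}-1|,\qquad\fd=d(\theta,\chi)|\nabla\log\vt|^2+1_A|Dv|^2+1_{A^c}|Du|^2/\theta .
\end{gather*}
The relative entropy and the relative dissipation are
$$\cH=\int_\Omega\Big(\frac12|v|^2+e\Big)+\sigma G,\qquad\cD=\int_\Omega\fd .$$
By \eqref{W4}, and \eqref{W2} with $\varphi$ independent of $x$, we have $\cH\le C$. From \eqref{H} we read off
\begin{equation}\label{pt}
\begin{gathered}
w^2+e+1_{A^c}(1+\theta^\alpha)\lesssim f^2,\qquad|\eta-\bar\eta|\lesssim f+|z|,\\
|\nabla f|^2\lesssim\fd,\qquad|\nabla w|^2\lesssim\fd+f^2.
\end{gathered}
\end{equation}
Further, $f^2\lesssim e$ on $\{f\le2\}$, and $g=(f-1)_+$ satisfies $g^{2/\alpha}\lesssim e$. Compactness of $H^1\subset L_2$ gives $|g|_2^2\le\ve|\nabla g|_2^2+C_\ve(\int g^{2/\alpha})^\alpha$. Together with the trace inequality this yields
\begin{equation}\label{ehr}
\int_\Omega f^2+\int_\bG w^2\le\ve\cD+C_\ve\cH,\qquad\ve>0.
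\end{equation}
With $\bar c=\bar\kappa/\bt$, the remainder $r_\eta=\eta-\bar\eta-\bar cw$ satisfies
\begin{equation}\label{reta}
|r_\eta|\lesssim e+|z|,\qquad|r_\eta-z\bar F'|\lesssim e+|z||w|,
\end{equation}
because $\eta=\eta(\theta,\bar\chi)+zF'(\theta)$. We also have $|F(\theta)-\bar F-\bar F'w|\lesssim w^2$.

By \eqref{comp}, $|\cV|-|\bG|=G+\int z\dv\xi$. So for any state whose energy, that is, the left side of \eqref{W4}, equals $E$, we find
\begin{equation}\label{breg}
E-\sE_0-\int_\Omega\big(\bar u\cdot v+\bt(\eta-\bar\eta)\big)=\cH+\int_\Omega z(\sigma\dv\xi-\bar F)\ge\frac12\cH-CN^2 .
\end{equation}
In the last step we used Lemma \ref{geo}(d) and the fact that $\sigma\dv\xi-\bar F$ is Lipschitz and vanishes on $\bG$.

The next lemma linearizes the Gibbs-Thomson law. It is important that only one derivative of $k$ appears on the right.

\begin{lemma}\label{GT}
For a.e.\ $t$, all $k\in H^2_p(\bG)$ with $p>2$, and all $\ve>0$,
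$$\Big|\int_\bG(\sigma h\Delta_\bG k+\bar F'wk)\Big|\le|k|_{C^1}\big(\ve\cD+C_\ve(\cH+N)\big).$$
\end{lemma}
\begin{proof}
We may assume that $k$ is smooth and $|k|_{C^1}=1$. Put $K=k\circ\Pi$, $B=K\xi$ and $Y=\nabla_\bG k$. Then $\nabla K\cdot\nabla s=0$, $|\nabla K-\tilde Y|\lesssim|s|$ and $\nabla^2s\nabla s=0$. By \eqref{tilt},
\begin{align*}
\dv B-\omega\otimes\omega:\nabla B&=-(\omega\cdot\xi)(\omega_\top\cdot\nabla K)+K\beta_0\Delta s+O(|\omega_\top|^2)\\
&=-\beta_0\tilde Y\cdot\omega_\top+K\Delta s\;\xi\cdot\omega+O(1-\omega\cdot\xi).
\end{align*}
We integrate, and use \eqref{piola}, \eqref{comp} and $\sigma\Delta s=\bar F$ on $\bG$. The left side of \eqref{W3} becomes $\int_\bG(-\sigma h\Delta_\bG k+\bar Fk)+O(G+N)$. The right side equals
$$\int_\bG F(\theta)k+\int_\Omega z\dv(F(\theta)B)=\int_\bG(\bar F+\bar F'w)k+O\Big(\int_\bG w^2+N+N^{1/2}|w|_{H^1}\Big).$$
The claim follows from \eqref{pt} and \eqref{ehr}.
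\end{proof}

Admissibility is used only in the following lemma.

\begin{lemma}\label{barrier}
Let $\delta_0>0$ be small and $0\le\delta<\delta_0$. Suppose that a $\delta$-admissible weak solution has the same data as the classical one and agrees with it on $[0,t_0)$, where $0\le t_0<T_0$. Then $N(t)\le2\delta_0$ for a.e.\ $t$ in some interval $(t_0,t_0+T)$.
\end{lemma}
\begin{proof}
Consider the classical solution at time $t_0$, and let $\chi'\in\cX$ with $0<N=|\chi'-\bar\chi|_1\le2\delta_0$. Define $\theta'$ by $\eta(\theta',\chi')=\bar\eta$. By \eqref{H}, $|\log(\theta'/\bt)|\simeq|\chi'-\bar\chi|$. So the state $(\bar u,\theta',\chi',\cV[\chi'])$ has $\cH\ge cN$. For small $\delta_0$, independent of $t_0$, \eqref{breg} yields
\begin{equation}\label{bar}
\sE^*(\bar u(t_0),\bar\eta(t_0),\chi')-\sE_0\ge cN/2-CN^2>0 .
\end{equation}

We claim that for small $T$ the set $\cK[(t_0-T)_+,t_0+T]$ does not meet the shell $\delta_0\le|\chi'-\bar\chi(t_0)|_1\le2\delta_0$. Otherwise there are $t_j\to t_0$ and $\chi_j$ in the shell with $\sE^*(u(t_j),\eta(t_j-),\chi_j)\le\sE_0$. The perimeters are bounded, so we may assume $\chi_j\to\chi'$. Moreover $u(t_j)\rightharpoonup\bar u(t_0)$, and \eqref{W2} gives $\liminf\int\Theta\,d\eta(t_j-)\ge\int\Theta\bar\eta(t_0)$ for $\Theta>0$. This contradicts \eqref{bar}.

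A $\delta_0$-chain cannot step over the shell. We apply admissibility with $t_1=0$ if $t_0=0$, and with $t_1$ slightly smaller than $t_0$ otherwise. It follows that $|\chi(t)-\bar\chi(t_0)|_1<\delta_0$ for a.e.\ $t\in(t_0,t_0+T)$. The continuity of $\bar\chi$ completes the proof.
\end{proof}

In the rest of the paper we are in the situation of Lemma \ref{barrier}. Note that $\fm=0$ on $[0,t_0)\times\bar\Omega$. We shift time so that $t_0=0$, and put $J=[0,T)$ with $T\le1$ small. Subtracting the weak formulations of the two solutions we get, for a.e.\ $t\in J$,
\begin{align}
\int_\Omega(v\cdot\zeta)(t)&=\int_0^t\!\!\int_\Omega\big\{v\cdot\pd_t\zeta+(u\otimes u-\bar u\otimes\bar u-S+\bar S):\nabla\zeta-z\nabla F(\theta)\cdot\zeta\big\}\nonumber\\
&\quad-\int_0^t\!\!\int_\bG(F(\theta)-\bar F)\zeta\cdot\nu,\label{D1}\\
\int_\Omega((\eta-\bar\eta)\varphi)(t)&=\int_0^t\!\!\int_\Omega\big\{(\eta-\bar\eta)\pd_t\varphi+(\eta u-\bar\eta\bar u-q+\bar q)\cdot\nabla\varphi+(P-\bar P)\varphi\big\}\nonumber\\
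&\quad+\int_{[0,t)\times\bar\Omega}\varphi\,d\fm.\label{D2}
\end{align}
By approximation these hold for Lipschitz functions $\varphi$ and Lipschitz solenoidal fields $\zeta$ vanishing on $\pd\Omega$. We define
$$Z=\int_JN,\qquad M=\esssup_JN,\qquad Q=\esssup_J\cH+\int_J(\cD+N)+\fm(J\times\bar\Omega).$$
The function $\fr=|v|^2+f^2+|z|+\fd$ satisfies $\int_J\int_\Omega\fr\lesssim Q$, by \eqref{ehr}.

We shall twice use the following smoothing on $\bG$. For $|g|\le1$ and $0<\rho\le a$ put $g_1=e^{\rho^2\Delta_\bG}g$ and $k_1=\int_0^{\rho^2}e^{r\Delta_\bG}g\,dr$. The gradient estimate for the heat semigroup gives
\begin{equation}\label{heat}
g-g_1=-\Delta_\bG k_1,\quad|g_1|\le1,\quad|\nabla_\bG g_1|\lesssim\rho^{-1},\quad|k_1|\le\rho^2,\quad|\nabla_\bG k_1|\lesssim\rho .
\end{equation}
We also fix an even function $\beta_1\in C_c^\infty(-1,1)$ with $\beta_1(0)=1$ and $\int_0^1\beta_1=0$.

\begin{proposition}\label{rel}
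If $\delta_0$ and $T$ are small, then $Q+M^2\lesssim Z$. Moreover,
\begin{equation}\label{super}
\int_JW\lesssim Z^{3/2},\qquad\int_J\!\int_\Omega|z||w|\lesssim Z^{9/8},\qquad|e|_{L_{3/2}(J\times\Omega)}\lesssim Z .
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step 1.} We show $Q\lesssim M^2+Z$. Put $\dot\theta=\pd_t\bt+\bar u\cdot\nabla\bt$, a bounded function. Testing the classical equations with $v(t)$ and $w(t)$ gives
\begin{gather*}
\int_\Omega\big\{(\pd_t\bar u+\bar u\cdot\nabla\bar u+\bar\eta\nabla\bt)\cdot v+\bar S:Dv\big\}=0,\\
\int_\Omega\big\{\bar c\dot\theta w+\bar q\cdot\nabla w-\bar Pw\big\}+\int_\bG\bar F'(V_\bG-\bar u\cdot\nu)w=0 .
\end{gather*}
Take $\zeta=\bar u$ in \eqref{D1} and $\varphi=\bt$ in \eqref{D2}, and insert these identities. The result is
$$-\int_\Omega\big(\bar u\cdot v+\bt(\eta-\bar\eta)\big)(t)+\int_{[0,t)\times\bar\Omega}\bt\,d\fm=\int_0^t(I_1+I_2+I_3),$$
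where
\begin{align*}
I_1&=\int_\Omega\big\{\bar S:Dv+(S-\bar S):D\bar u+\bar q\cdot\nabla w+(q-\bar q)\cdot\nabla\bt-\bar Pw-(P-\bar P)\bt\big\},\\
I_2&=\int_\Omega\big\{z\nabla F(\theta)\cdot\bar u-v\otimes v:\nabla\bar u-r_\eta\dot\theta-(\eta-\bar\eta)v\cdot\nabla\bt\big\},\\
I_3&=\int_\bG\big\{(F(\theta)-\bar F-\bar F'w)\bar u\cdot\nu+\bar F'wV_\bG\big\}.
\end{align*}
By \eqref{pt}--\eqref{reta}, Lemma \ref{GT} with $k=V_\bG$, and $|h|_1\lesssim N$, we have
$$|I_2|+|I_3|\le\ve\cD+C_\ve(\cH+N).$$
The integrand of $I_1$ equals
$$-\vt^{-1}(S-\vt\bar S):(Du-\vt D\bar u)-\bt(q-\vt\bar q)\cdot\nabla\log\vt .$$
Here $S-\vt\bar S=2\mu(Du-\vt D\bar u)+2\vt(\mu-\bar\mu)D\bar u$ and $q-\vt\bar q=d\nabla\log\vt+(d-\vt\bar d)\nabla\log\bt$. By Young's inequality the integrand is at most
$$-c\big(\vt^{-1}|Du-\vt D\bar u|^2+d|\nabla\log\vt|^2\big)+C\big(\vt(\mu-\bar\mu)^2+(d-\vt\bar d)^2/d\big).$$
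Considering $A$ and $A^c$ separately and using \eqref{pt}, we bound this by $-c\fd+C(f^2+|z|)$. Now \eqref{ehr} and \eqref{breg}, with $E=\sE_0$, give
$$\cH(t)+\int_0^t\cD+\fm([0,t)\times\bar\Omega)\lesssim N(t)^2+\int_0^t(\cH+N).$$
For small $T$ this implies $Q\lesssim M^2+Z$.

\smallskip\noindent{\bf Step 2.} We show $M^2\lesssim Z$. The quantities $|\eta u-\bar\eta\bar u|$, $|q-\bar q|$ and $|P-\bar P|$ are bounded by $C(\fr^{1/2}+\fr)$. So for a.e.\ $t$ and all $\varphi$ independent of time, \eqref{D2} yields
$$\Big|\int_\Omega(\eta-\bar\eta)(t)\varphi\Big|\lesssim|\varphi|_{W^1_\infty}(T^{1/2}Q^{1/2}+Q).$$
Let $g=\sgn h(t)$ and take $\varphi=\beta_1(s/\rho)\,(g_1/\bar F')\circ\Pi$. This function is bounded, is supported in $\{|s|\le\rho\}$, and has $|\varphi|_{W^1_\infty}\lesssim1/\rho$. Since $|\eta-\bar\eta-z\bar F'|\lesssim|\log\vt|\lesssim e^{1/2}+e$, Lemma \ref{geo}(a) and \eqref{heat} give
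\begin{gather*}
\Big|\int_\bG hg_1\Big|\lesssim\rho^{1/2}Q^{1/2}+\rho^{-1}(T^{1/2}Q^{1/2}+Q+W),\\
\Big|\int_\bG h(g-g_1)\Big|\lesssim\rho(Q^{1/2}+Q).
\end{gather*}
By Lemma \ref{geo}(b),(d) and Step 1 it follows that
$$M\lesssim(\rho^{1/2}+\rho^{-1}T^{1/2})(M+Z^{1/2})+\rho^{-1}(M^2+Z).$$
Recall that $M\le2\delta_0$. We choose first $\rho$, and then $\delta_0$ and $T$, so small that $M$ is absorbed. Thus $M\lesssim Z^{1/2}$ and $Q\lesssim Z$. This fixes $\delta_0$, independently of $t_0$ and of the weak solution.

\smallskip\noindent{\bf Step 3.} The estimates \eqref{super} now follow, in this order, from Lemma \ref{geo}(c), from $\int_\Omega|z||w|\le M^{1/4}N^{1/2}|w|_4$, and from $\int_\Omega e^{3/2}\lesssim|f|_4^2|e|_1^{1/2}$.
\end{proof}

\section{The Linear Problem and Its Dual}
Let $\Sigma=\bG(0)$. For small $t$ there are diffeomorphisms $\Xi_t$ of $\bar\Omega$, smooth in $(t,x)$, with $\Xi_0={\rm id}$, $\Xi_t={\rm id}$ near $\pd\Omega$, $\Xi_t(\Sigma)=\bG(t)$, and
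$$\Xi_t(y+r\nu_\Sigma(y))=\Xi_t(y)+r\nu_{\bG(t)}(\Xi_t(y)),\qquad y\in\Sigma,\ |r|\le a .$$
To obtain them, write $\bG(t)$ as a graph over $\Sigma$, extend by this formula, and cut off $\Xi_t-{\rm id}$. Let $\pc$ denote the time derivative along $\Xi_t$, so that $|\pc\varphi-\pd_t\varphi|\lesssim|\nabla\varphi|$. We write $\|\cdot\|$ for the norm of $L_\infty(J;W^1_\infty)$, on $\Omega$ or on $\bG$. From here on $|\cdot|_p$ is the space-time norm. Constants are independent of $T$.

Let $S',q',P'$ be the linearizations of $S,q,P$ at $(\bar u,\bt)$ in the direction $(v,w)$, with $\chi=\bar\chi$ fixed:
$$S'=2\bar\mu Dv+b_1w,\quad q'=\frac{\bar d}{\bt}\nabla w+b_2w,\quad P'=\frac2\bt(\bar S:Dv+\bar q\cdot\nabla w)+b_3w .$$
The coefficients $b_i$ are smooth on the closure of each phase. The linearized equations, in weak form, are expressed by the functionals
\begin{align*}
\cL_u(\zeta)&=\int_J\!\int_\Omega\big\{v\cdot\pd_t\zeta+(\bar u\otimes v+v\otimes\bar u-S'):\nabla\zeta\big\}-\int_J\!\int_\bG\bar F'w\,\zeta\cdot\nu,\\
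\cL_\eta(\varphi)&=\int_J\!\int_\Omega\big\{\bar cw\pd_t\varphi+(\bar cw\bar u+\bar\eta v-q')\cdot\nabla\varphi+P'\varphi\big\}+\int_J\!\int_\bG\bar F'h\,\pc\varphi,\\
\cL_\Gamma(k)&=\int_J\!\int_\bG(\sigma h\Delta_\bG k+\bar F'wk).
\end{align*}

\begin{lemma}\label{lin}
Let $\zeta,\varphi$ be as in \eqref{D1}, \eqref{D2}, with $\zeta(T)=0$ and $\varphi(T)=0$, and let $k\in L_p(J;H^2_p)$, $p>2$. Then $|\cL_u(\zeta)|\lesssim\|\zeta\|Z$, $|\cL_\Gamma(k)|\lesssim\|k\|Z$, and
$$|\cL_\eta(\varphi)|\lesssim(\|\varphi\|+|\pc\varphi|_3)Z+|\pc\varphi|_\infty Z^{9/8}+\|\pc\varphi\|Z^{3/2}.$$
\end{lemma}
\begin{proof}
We have, pointwise,
$$|S-\bar S-S'|+|q-\bar q-q'|+|P-\bar P-P'|+|\eta u-\bar\eta\bar u-\bar cw\bar u-\bar\eta v|\lesssim\fr .$$
The last term is $|(\eta-\bar\eta)v+r_\eta\bar u|$, which is covered by \eqref{pt} and \eqref{reta}. For the first three we distinguish cases. On $A\cap\{z=0\}$ the bound is Taylor's formula. On $A\cap\{z\ne0\}$ they are at most $C(1+|Dv|^2+|\nabla w|^2)$, and $1=|z|$. On $A^c$ they are at most $C(1+\theta^\alpha+\fd)$, since $|Du|\le\theta+|Du|^2/\theta$.

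The bound for $\cL_u$ now follows from \eqref{D1}, \eqref{ehr} and $Q\lesssim Z$, and the bound for $\cL_\Gamma$ from Lemma \ref{GT}. In \eqref{D2} it remains to consider $\iint r_\eta\pd_t\varphi$. Replacing $\pd_t$ by $\pc$ costs $C\|\varphi\|Z$. By \eqref{reta} and \eqref{super}, replacing $r_\eta$ by $z\bar F'$ then costs $C(|\pc\varphi|_3Z+|\pc\varphi|_\infty Z^{9/8})$. By Lemma \ref{geo}(a) and \eqref{super}, passing to the integral over $\bG$ costs $C\|\pc\varphi\|Z^{3/2}$.
\end{proof}

We recall the linear theory of \cite[Theorems 5.1 and 5.2]{PSSS}. For $p>n+2$ let
\begin{align*}
\EE_1&=H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma)\cap C(\bar\Omega)),\\
\EE_2&=W_p^{3/2-1/2p}(J;L_p(\Sigma))\cap W_p^{1-1/2p}(J;H^2_p(\Sigma))\cap L_p(J;W_p^{4-1/p}(\Sigma)),\\
\FF_1&=W_p^{1/2-1/2p}(J;L_p(\Sigma))\cap L_p(J;W_p^{1-1/p}(\Sigma)),\\
\FF_2&=W_p^{1-1/2p}(J;L_p(\Sigma))\cap L_p(J;W_p^{2-1/p}(\Sigma)).
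\end{align*}
We only use the subspaces with vanishing traces at $t=0$, normed through extension by zero to $(T-1,T)$. Let $\mu_0,\kappa_0,d_0>0$ be smooth on the closure of each phase, and let $l_0,l_1$ be smooth on $\Sigma$ with $l_0l_1>0$. Consider
\begin{equation}\label{MR}
\begin{aligned}
\pd_t\zeta-\mu_0\Delta\zeta+\nabla\varpi=f_1,\quad\dv\zeta=0,\quad\kappa_0\pd_t\varphi-d_0\Delta\varphi&=f_2&&\text{in }\Omega\setminus\Sigma,\\
-\jump{2\mu_0D\zeta-\varpi I}\nu=f_3,\quad\pd_t\gamma-\jump{d_0\pd_\nu\varphi}/l_0&=f_4&&\text{on }\Sigma,\\
l_1\varphi+\sigma\Delta_\Sigma\gamma&=f_5&&\text{on }\Sigma,
\end{aligned}
\end{equation}
with $\zeta=0$ and $\pd_\nu\varphi=0$ on $\pd\Omega$. {\em For $f_1,f_2\in L_p$, $f_3,f_4\in\FF_1$ and $f_5\in\FF_2$ there is a unique solution with $\zeta,\varphi\in\EE_1$, $\nabla\varpi\in L_p$, $\jump\varpi\in\FF_1$, $\gamma\in\EE_2$. The solution map is bounded uniformly in $T\le1$.} Here $\varpi$ is taken modulo functions of time. In \cite{PSSS} the stress condition contains the further term $\sigma\Delta_\Sigma\gamma\,\nu$. It can be absorbed in $f_3$, because $(\varphi,\gamma)$ is determined first.

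\begin{proposition}\label{dual}
Let $p=50$, and let $T$ and $\rho$ be small. Let $g$ be a function on the moving interface with $|g|\le1$, $|\pc g|\le2\rho^{-2}$ and $g(T)=0$. Then there are $\zeta,\varphi,k$ as in Lemma \ref{lin} such that
\begin{gather}
\cL_u(\zeta)+\cL_\eta(\varphi)+\cL_\Gamma(k)=\int_J\!\int_\bG hg,\label{id}\\
\|\zeta\|+\|\varphi\|+\|k\|+|\pc\varphi|_p\lesssim T^{1/p},\qquad|\pc\varphi|_\infty+\rho\|\pc\varphi\|\lesssim\rho^{-1/10}.\label{est}
\end{gather}
\end{proposition}
\begin{proof}
{\bf Step 1. The dual system.} On the left of \eqref{id}, add $\iint\varpi\dv v=0$ and integrate by parts in each phase, so that no derivatives remain on $v$ and $w$. No terms arise on $\pd\Omega$ if $\pd_\nu\varphi=0$, since $v=0$ and $\bar q\cdot\nu=0$ there. We reverse time, $t\mapsto T-t$, for the rest of the proof. Collecting the factors of $v$, $w$ and $h$, we see that \eqref{id} holds provided
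\begin{equation}\label{adj}
\begin{aligned}
\pd_t\zeta-\bar\mu\Delta\zeta+\nabla\varpi=R_1,\quad\dv\zeta=0,\quad\bar\kappa\pd_t\varphi-\bar d\Delta\varphi&=R_2&&\text{in }\Omega\setminus\bG,\\
-\jump{2\bar\mu D\zeta-\varpi I}\nu=R_3,\quad-k-\jump{\bar d\pd_\nu\varphi}/l(\bt)&=R_4&&\text{on }\bG,\\
-\bar F'\pc\varphi+\sigma\Delta_\bG k&=g&&\text{on }\bG .
\end{aligned}
\end{equation}
Here $R_1,R_2$ are linear in $(\zeta,\varphi,\nabla\zeta,\nabla\varphi)$, and $R_3,R_4$ are linear in the traces of $(\zeta,\varphi)$. Their coefficients are smooth on the closure of each phase and on $\bG$, respectively.

We seek $k$ in the form $k=k_0-\pc\gamma$, and replace the last line of \eqref{adj} by
\begin{equation}\label{lift}
\begin{aligned}
\bar F'\varphi+\sigma\Delta_\bG\gamma&=k_0,\\
\pc k_0-\sigma\Delta_\bG k_0&=-g+(\pc\bar F')\varphi+\sigma[\pc,\Delta_\bG]\gamma .
\end{aligned}
\end{equation}
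Applying $\pc$ to the first equation and inserting the second, we recover that line. The commutator is a tangential operator of second order with smooth coefficients. All initial values are zero.

\smallskip\noindent{\bf Step 2. Solvability.} Pull the system back by $\Xi$. For $\zeta$ we use the Piola transform, which preserves $\dv\zeta=0$ and continuity across the interface. We look for $k_0$ in $\EE_3=H^1_p(J;L_p(\Sigma))\cap L_p(J;H^2_p(\Sigma))$, and note that $\EE_3\subset\FF_2\subset\FF_1$.

Freeze the coefficients at the time where $\Xi={\rm id}$, and drop the $R_i$ and the last two terms of \eqref{lift}. The remaining system is triangular. It consists of the heat equation on $\Sigma$ for $k_0$, which has maximal $L_p$-regularity, followed by \eqref{MR} with $k_0$ added to $f_4$ and $f_5$. Here $l_0l_1=\bt(\bar F')^2>0$. So this system defines an isomorphism whose inverse is bounded uniformly in $T$.

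The full system differs from it by an operator whose norm tends to zero with $T$. Indeed, the top order coefficients differ from the frozen ones by smooth functions which are $O(T)$ together with their spatial derivatives. As multipliers on $L_p$, $\FF_1$ and $\FF_2$ these have norm $O(T^{1/2p})$. Next we use the embeddings
\begin{equation}\label{emb}
\EE_1,\EE_3\subset L_\infty(J;W^1_\infty),\qquad\EE_2\subset C(\bar J;C^2(\Sigma))\cap C^1(\bar J;C^1(\Sigma)).
\end{equation}
The last one holds since $\EE_2\subset W_p^{9/8-1/2p}(J;H_p^{3/2}(\Sigma))$ by interpolation. They show that $R_1$, $R_2$ and the terms dropped from \eqref{lift} have operator norm $O(T^{1/p})$ into $L_p$. The terms $R_3$, $R_4$ are bounded into $\FF_2$ and small into $L_p$, hence small into $\FF_1$.

A Neumann series gives a solution $X=(\zeta,\varpi,\varphi,\gamma,k_0)$ of norm at most $C|g|_p\lesssim T^{1/p}$. With \eqref{emb} this is the first estimate in \eqref{est}.

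\smallskip\noindent{\bf Step 3. Time regularity.} Extend $X$ and $g$ by zero to $t<0$; recall that now $g(0)=0$. The quotient $(X(t)-X(t-\ve))/\ve$ solves the same system. Its data consist of the difference quotient of $g$, and of the difference quotients of the coefficients applied to $X(t-\ve)$. They are bounded by $C(|\pd_tg|_p+|g|_p)\lesssim\rho^{-2}$. Hence $\pd_tX$ lies in the solution space, with norm at most $C\rho^{-2}$. In particular $\zeta$ and $\varphi$ are Lipschitz, and $k\in L_p(J;H^2_p)$. Finally, for $\phi\in\EE_1$ and small $\rho$ we have
$$|\phi|_\infty+\rho|\nabla\phi|_\infty\lesssim\rho^{-(n+2)/p}\big(|\phi|_p+\rho^2|\phi|_{\EE_1}\big),$$
by \cite[Lemma II.3.3]{LSU} applied in each phase. We take for $\phi$ the pull-back of $\pc\varphi$. As $(n+2)/p\le1/10$, this gives the second estimate in \eqref{est}.
\end{proof}

\section{Proof of Weak-Strong Uniqueness}
Let $\delta_0$ be as in Lemma \ref{barrier} and Proposition \ref{rel}. Let $t_0$ be maximal such that the two solutions agree a.e.\ on $[0,t_0)$, and suppose $t_0<T_0$. As before we shift $t_0$ to $0$.

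It suffices to show that $Z=0$ for some $T>0$. For then $Q=0$, so $(u,\theta,\chi)=(\bar u,\bt,\bar\chi)$ and $G=0$ a.e.\ in $J$. By \eqref{tilt} and \eqref{comp} this forces $\cV_t=\cV[\bar\chi(t)]$, contradicting the choice of $t_0$.

Assume $Z>0$, and put
$$\rho=Z^{2/5},\qquad g=\sgn h .$$
Since $Z\le|\Omega|T$, $\rho$ is small if $T$ is. Define $g_1(t)$ and $k_1(t)$ as in \eqref{heat}. Regard $g_1$ as a function on $J\times\Sigma$ by means of $\Xi$, extend it by zero to $t\ge T$, and set
$$g_2(t)=\frac1{\rho^2}\int_t^{t+\rho^2}g_1(t')\,dt',\qquad b(t)=\int_t^{t+\rho^2}\Big(1-\frac{t'-t}{\rho^2}\Big)g_1(t')\,dt'.$$
Then $\pc b=g_2-g_1$ and $b(T)=g_2(T)=0$. We split
$$\int_J\!\int_\bG|h|=\int_J\!\int_\bG h(g-g_1)+\int_J\!\int_\bG h(g_1-g_2)+\int_J\!\int_\bG hg_2=:Z_1+Z_2+Z_3 .$$

\medskip\noindent{\bf Step 1. High frequencies in space.}
By \eqref{heat}, $\sigma Z_1=\int_J\int_\bG\bar F'wk_1-\cL_\Gamma(k_1)$. The norm of $w$ in $L_2(J;H^1)$ is at most $CZ^{1/2}$. So Lemma \ref{lin} gives
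$$|Z_1|\lesssim\rho^2Z^{1/2}+\rho Z .$$

\medskip\noindent{\bf Step 2. High frequencies in time.}
Take $\varphi=\beta_1(s/\rho)\,(b/\bar F')\circ\Pi$. By the choice of $\Xi$, $\pc\varphi=\beta_1(s/\rho)\,(\pc(b/\bar F'))\circ\Pi$. From \eqref{heat},
$$|\varphi|\lesssim\rho^2,\qquad\|\varphi\|\lesssim\rho,\qquad|\pc\varphi|\lesssim1,\qquad\|\pc\varphi\|\lesssim\rho^{-1}.$$
The interface integral in $\cL_\eta(\varphi)$ equals $-Z_2+O(\rho^2Z)$. In the bulk integral, $\pc\varphi$ has mean zero on each of the normal segments $0<\pm r<\rho$. Hence
$$\Big|\int_J\!\int_\Omega\bar cw\,\pc\varphi\Big|\lesssim\rho\int_J\!\int_{\{|s|<\rho\}}(|w|+|\nabla w|)\lesssim\rho^{3/2}Z^{1/2}.$$
The terms containing $\nabla\varphi$, including $\bar cw(\pd_t-\pc)\varphi$, obey the same bound, because $|\nabla\varphi|_2\lesssim\rho^{3/2}$. The term $P'\varphi$ contributes at most $C\rho^2Z^{1/2}$, since $|P'|\lesssim\fr^{1/2}+\fr$. With Lemma \ref{lin} we obtain
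$$|Z_2|\lesssim\rho^{3/2}Z^{1/2}+(\rho+T^{1/3})Z+Z^{9/8}+\rho^{-1}Z^{3/2}.$$

\medskip\noindent{\bf Step 3. Low frequencies.}
The function $g_2$ satisfies the assumptions of Proposition \ref{dual}. By \eqref{id}, \eqref{est} and Lemma \ref{lin},
$$|Z_3|\lesssim T^{1/50}Z+\rho^{-1/10}Z^{9/8}+\rho^{-11/10}Z^{3/2}.$$

\medskip\noindent{\bf Step 4. Conclusion.}
By Lemma \ref{geo}(b) and Proposition \ref{rel}, $Z\lesssim Z_1+Z_2+Z_3+TZ+Z^{3/2}$. We insert $\rho=Z^{2/5}$. Every term without a power of $T$ then carries a power of $Z$ with exponent at least $3/2-11/25>21/20$. Therefore
$$Z\le C(T^{1/50}+Z^{1/20})Z\le CT^{1/50}Z,$$
with $C$ independent of $T$. For small $T$ this contradicts $Z>0$, and Theorem \ref{unique} is proved. \qed

\medskip\noindent{\bf Remark.} If the momentum equation is deleted and $u$ and $\zeta$ are set to zero, all proofs remain valid. So Theorems \ref{exist}--\ref{asym} also hold, under \eqref{H}, for the thermodynamically consistent Stefan problem with surface tension and without kinetic undercooling studied in \cite{PSZ2}.

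\begin{thebibliography}{99}
\bibitem{Luc} S.~Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs-Thomson law for the melting temperature. {\em European J. Appl. Math.} {\bf 1} (1990), 101--111.
\end{thebibliography}

\end{document}
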